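\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Positivity of $\beta$-addition in ranks two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure constants of the Macdonald and Jack polynomials are conjecturally
non-negative. Their scaling limit is the $\beta$-addition, which for $\beta=1,2,4$
is the law of the eigenvalues of a sum of two independent invariant random matrices.
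For other values of $\beta$, it is conjectured to be a probability measure.
We prove this in every dimension when $\beta\geq 1$ and one summand has rank at most two,
and when $\beta$ is a positive integer and one summand has rank at most three.
This covers all $3\times 3$ problems for $\beta\geq 1$ and all $4\times 4$ problems for integer
$\beta$. The proof rests on a Gelfand--Tsetlin integral, valid in every rank, that is
conserved by the Toda flow. The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Concha and Lapointe \cite{CL} extended much of Macdonald's theory to the $m$-symmetric
Macdonald polynomials: the scalar product, the norm, the evaluation, the symmetry and the
Cauchy identity. They did not consider products. There the most basic question arises
already for $m=0$. Writing
$$
P_\mu(x;q,t)\,P_\nu(x;q,t)=\sum_\lambda f^\lambda_{\mu\nu}(q,t)\,P_\lambda(x;q,t),
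$$
is it true that $f^\lambda_{\mu\nu}(q,t)\geq 0$ for $0<q,t<1$? For Jack polynomials, a stronger
statement was conjectured by Stanley \cite[Conjecture 8.3]{S}. See \cite{AM,Mi,Na} for partial
results on Stanley's conjectures.

This article concerns the scaling limit of that question. Let $t=q^\theta$ with
$\theta=\beta/2$, and let $q\to 1$. As the rows of $\lambda$ grow, the normalized
polynomials in $N$ variables degenerate to the multivariate Bessel functions $\B_a(x)$, indexed
by $a\in\R^N$. We say that a pair $(a,b)$ is \emph{positive} if there is a compactly supported
probability measure $\sigma_{a,b}$ on $\R^N$ such that
\begin{equation}\label{eqmain}
\B_a(x)\,\B_b(x)=\int \B_c(x)\,d\sigma_{a,b}(c)\qquad\text{for all }x.
\end{equation}
For $\beta=1,2,4$, every pair is positive. Indeed, $\sigma_{a,b}$ is then the law of the spectrum
of $A+B$, where $A$ and $B$ are independent and uniformly distributed among the real, complex or
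quaternionic self-adjoint matrices with spectra $a$ and $b$ (see \cite{CMZ}).
Gorin and Marcus \cite{GM} conjectured that every pair is positive for every $\beta>0$, as
the non-negativity of the $f^\lambda_{\mu\nu}(q,t)$ would imply. This is also the type $A$ case
of a problem in Dunkl theory studied by R\"osler \cite{R1}. The obstacle is that for
general $\beta$ there are no matrices to add.

Let the \emph{rank} of $b$ be the smaller of the two numbers $\#\{i\,|\,b_i>\min b\}$ and
$\#\{i\,|\,b_i<\max b\}$. Our main result is the following.

\begin{theorem}\label{theomain}
Let $N\geq 2$ and $a,b\in\R^N$. The pair $(a,b)$ is positive in each of these cases:
\begin{enumerate}
\item $\beta\geq 1$ is real and $b$ has rank at most $2$;
\item $\beta$ is a positive integer and $b$ has rank at most $3$.
\end{enumerate}
\end{theorem}

The rank never exceeds $N-1$, and so we have:

\begin{corollary}
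Every pair is positive when $N=3$ and $\beta\geq 1$, and when $N=4$ and $\beta$ is a
positive integer.
\end{corollary}

To our knowledge, this is the first proof of \eqref{eqmain} for all pairs in type $A_3$ and
infinitely many $\beta$. It falls short of the full conjecture. We say nothing about rank
four or more, about rank three for non-integer $\beta$, or about $\beta<1$. Nor do we
determine the signs of the discrete coefficients $f^\lambda_{\mu\nu}(q,t)$.

The method is to add $k$ random matrices of rank one in succession, an operation that makes
sense for every $\beta$. Besides the current spectrum, we keep track of the spectral weights of
the last vector added. This produces a chain of spectra
$a=\kappa^{(0)},\dots,\kappa^{(k)}$, together with non-negative numbers $G_l$ and $p^{(l)}_j$.
Let $Z$ be a small symmetric tridiagonal matrix with diagonal entries $d_l$ and off-diagonal
entries $\sqrt{s_l}$. We show in Theorem~\ref{theotoda} that
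$$
\E\Bigl[\B_{\kappa^{(k)}}(x)\,e^{\sum_l d_lG_l}\prod_{l,j}\phi\bigl(s_l\,p^{(l)}_j\bigr)\Bigr]
=\B_a(x)\prod_{i=1}^N\det\bigl((1-x_i)I-Z\bigr)^{-\theta},
$$
where $\phi$ is a classical Bessel function. This identity describes the tridiagonal part of the
Gram matrix of the $k$ vectors, although the vectors themselves do not exist. For $k=2$ that part
is the whole matrix, and conditioning on it proves (1). For $k=3$ one entry is missing. We
recover it from the rotations of the Lorentz cone in $\R^{\beta+2}$, which exists for every
integer $\beta$, and this proves (2).

Several ingredients come from earlier work. The rank-one recursion is that of Forrester and
Rains \cite{FR}, and the random walk in real dimension is Kingman's \cite{Ki}. Tridiagonal
matrices were introduced as models for general $\beta$ by Dumitriu and Edelman \cite{DE}. Integrals
over Gelfand--Tsetlin patterns related to the Toda lattice go back to Givental \cite{Gi}.
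Our convolution on the light cone is an analogue of R\"osler's convolutions on matrix cones \cite{R2}.
The closest positivity result that we know of is that of Bakry and Zribi \cite{BZ}, who treat
the compact analogue of the case $N=3$ by diffusion methods.

Section~\ref{sec2} collects what we need on Bessel functions and rank-one updates.
Section~\ref{sec3} realizes two consecutive updates in the Lorentz cone. The identity above is the
subject of Section~\ref{sec4}, and Theorem~\ref{theomain} is deduced from it in
Section~\ref{sec5}. Two computations are postponed to Appendices~\ref{appA} and~\ref{appB}.

\section{Multivariate Bessel functions and rank-one updates}\label{sec2}

From now on, $\theta=\beta/2\geq 1/2$. The entries of $a\in\R^N$ are listed in decreasing order,
and $a$ is \emph{regular} if they are distinct. We let
$$
|a|=\sum_i a_i,\qquad \chi_a(z)=\prod_i(z-a_i),\qquad \Delta(a)=\prod_{i<j}(a_i-a_j).
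$$
A \emph{Gamma variable} is a random variable with density $w^{\theta-1}e^{-w}/\Gamma(\theta)$ on $w>0$.

Given a regular $a$ and independent Gamma variables $w_1,\dots,w_N$, the $N-1$ zeros $\kappa$ of
$\sum_i w_i/(z-a_i)$ form a \emph{corner} of $a$. The Bessel functions are defined by
$\B_a(x)=e^{ax}$ for $N=1$, and by
\begin{equation}\label{eqrec}
\B_a(x_1,\dots,x_N)=\E\bigl[e^{x_N(|a|-|\kappa|)}\,\B_\kappa(x_1,\dots,x_{N-1})\bigr].
\end{equation}
We use the following known facts \cite{GK,OO,GM}. The function $\B_a(x)$ extends to an entire function
of $(a,x)$, symmetric in $a$ and in $x$, with expansion
\begin{equation}\label{eqseries}
\B_a(x)=\sum_{\ell(\lambda)\leq N}\frac{Q_\lambda(a)\,P_\lambda(x)}{\prod_{(i,j)\in\lambda}\bigl(N\theta+j-1-\theta(i-1)\bigr)} .
\end{equation}
Here $P_\lambda$ and $Q_\lambda$ are the Jack polynomials with parameter $\alpha=1/\theta$ \cite{M}, whose
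coefficients are rational in $\theta$. For real $a$, the function $\B_a$ is the Laplace transform of a
probability measure on the convex hull of the permutations of $a$. It is thus positive for real $x$, and
\begin{equation}\label{eqbound}
|\B_a(x)|\leq e^{\|a\|_1\|x\|_\infty}.
\end{equation}
Finally, $\B_0=1$, $\B_a(x)=\B_x(a)$, $\B_{-a}(x)=\B_a(-x)$, and
\begin{equation}\label{eqshift}
\B_{a+(s,\dots,s)}(x)=e^{s|x|}\,\B_a(x).
\end{equation}

The \emph{update} of $a$ with weights $w_1,\dots,w_N>0$ is the vector $c\in\R^N$ such that
\begin{equation}\label{equpdate}
\chi_c(z)=\chi_a(z)\Bigl(1-\sum_i\frac{w_i}{z-a_i}\Bigr).
\end{equation}
It is the spectrum of the real matrix $\diag(a)+uu^T$, where $u_i=\sqrt{w_i}$. Hence $c_i\geq a_i$ and
$|c|=|a|+\sum_iw_i$. If $a$ is regular, then $w\mapsto c$ is a bijection onto the set
$c_1>a_1>c_2>\dots>c_N>a_N$. Its inverse is $w_i=-\chi_c(a_i)/\chi_a'(a_i)$, and the Cauchy determinant gives
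\begin{equation}\label{eqjac}
\prod_iw_i=\frac{\prod_{i,j}|c_j-a_i|}{\Delta(a)^2},\qquad
\Bigl|\det\frac{\partial w_i}{\partial c_j}\Bigr|=\frac{\Delta(c)}{\Delta(a)} .
\end{equation}
The \emph{outgoing weights} $\tilde w_j=\chi_a(c_j)/\chi_c'(c_j)$ are then positive, and satisfy
\begin{equation}\label{eqout}
\frac{\chi_a(z)}{\chi_c(z)}=1+\sum_j\frac{\tilde w_j}{z-c_j},\qquad \sum_j\tilde w_j=\sum_iw_i .
\end{equation}

The next formula is the scaling limit of the Pieri rule, and is not new. A proof is included in
Appendix~\ref{appA}.

\begin{proposition}\label{proprankone}
Let $c$ be the update of a regular $a$ with independent Gamma weights. If $|d|+\|x\|_\infty<1$, then
$$
\E\bigl[\B_c(x)\,e^{d(|c|-|a|)}\bigr]=\B_a(x)\prod_{i=1}^N(1-d-x_i)^{-\theta}.
$$
\end{proposition}

We also need the one-variable Bessel function
$$
\phi(u)=\sum_{j\geq 0}\frac{u^j}{j!\,(\theta)_j},\qquad u\phi''+\theta\phi'=\phi .
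$$
Since $|(\theta)_j|\geq (j-1)!\operatorname{Re}\theta$ for $j\geq 1$, we have
\begin{equation}\label{eqphibound}
|\phi(u)|\leq Ce^{3\sqrt u}\qquad (u\geq 0),
\end{equation}
locally uniformly in the half-plane $\operatorname{Re}\theta>0$. Gegenbauer's product formula \cite{W,Ki} states that
\begin{equation}\label{eqgeg}
\phi(r)\,\phi(r')=\E\,\phi\bigl(r+r'+2\tau\sqrt{rr'}\bigr)\qquad(r,r'\geq 0).
\end{equation}
Here $\tau$ has density proportional to $(1-\tau^2)^{\theta-3/2}$ on $[-1,1]$ if $\theta>1/2$, and is a
uniform sign if $\theta=1/2$. This is where $\beta\geq 1$ is needed. When $\beta$ is an integer, $\tau$ is
distributed as one coordinate of a uniform unit vector $e\in\R^\beta$, and
\begin{equation}\label{eqsphere}
\E\,\exp(2\,v\cdot e)=\phi(\|v\|^2)\qquad(v\in\R^\beta).
\end{equation}

Finally, we iterate the update. Let $\kappa^{(0)}=a$ be regular. For $l\geq 1$, let $\kappa^{(l)}$ be the update of
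$\kappa^{(l-1)}$ with weights $w^{(l)}_1,\dots,w^{(l)}_N$, where all the weights are independent Gamma variables.
We call this sequence \emph{the chain}. Let $\tilde w^{(l)}_j$ be the outgoing weights of step $l$, write
$\chi_l$ for $\chi_{\kappa^{(l)}}$, and define
\begin{equation}\label{eqGp}
G_l=\sum_jw^{(l)}_j=|\kappa^{(l)}|-|\kappa^{(l-1)}|,\qquad
p^{(l)}_j=\tilde w^{(l)}_jw^{(l+1)}_j
=-\frac{\chi_{l-1}(\kappa^{(l)}_j)\,\chi_{l+1}(\kappa^{(l)}_j)}{\chi_l'(\kappa^{(l)}_j)^2}.
\end{equation}
By \eqref{eqout} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eqCS}
\sum_j\sqrt{p^{(l)}_j}\leq\sqrt{G_lG_{l+1}} .
\end{equation}

\section{The Lorentz cone}\label{sec3}

In this section, $\beta$ is a positive integer. Let $\V=\R\oplus\R\oplus\R^\beta$. Its elements
$n=(n_{11},n_{22},n_{12})$ play the role of $2\times 2$ self-adjoint matrices ($\V$ is the Jordan algebra of
rank two, see \cite{FK}). We let $\one=(1,1,0)$, $\tr n=n_{11}+n_{22}$, and
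\begin{gather*}
\det n=n_{11}n_{22}-\|n_{12}\|^2,\qquad \adj n=(n_{22},n_{11},-n_{12}),\\
\langle n,n'\rangle=n_{11}n'_{11}+n_{22}n'_{22}+2\,n_{12}\cdot n'_{12}.
\end{gather*}
The light cone is $\cN=\{n\,|\,\det n=0,\ \tr n\geq 0\}$. A \emph{rotation} is a linear map that fixes $\tr n$ and acts on
$\bigl((n_{11}-n_{22})/2,\,n_{12}\bigr)\in\R^{\beta+1}$ by an orthogonal matrix. Rotations preserve $\one$, $\det$ and
$\langle\cdot,\cdot\rangle$, commute with $\adj$, and act transitively on the rays of $\cN$.

Call $\xi\in\R^\beta$ \emph{Gaussian} if its density is proportional to $e^{-\|\xi\|^2}$. Then $\|\xi\|^2$ is a Gamma variable,
independent of the uniform direction $\xi/\|\xi\|$. A \emph{standard null vector} is
$$
n=\bigl(w,\ \|\xi\|^2,\ \sqrt w\,\xi\bigr)\in\cN,
$$
where $w$ is a Gamma variable and $\xi$ is an independent Gaussian. Its law is invariant under rotations. Indeed,
$(n_{11}-n_{22})/\tr n$ is independent of $\tr n$ and has density proportional to $(1-\tau^2)^{\theta-1}$, which is
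the law of a coordinate on the unit sphere of $\R^{\beta+1}$.

Fix a regular $a$ and independent standard null vectors $n_1,\dots,n_N$, and let
$$
M(z)=\sum_i\frac{n_i}{z-a_i},\qquad G=\sum_in_i .
$$

\begin{lemma}\label{lemtwo}
The first two steps of the chain can be realized as functions of the $n_i$, in such a way that
\begin{gather}
\chi_1=\chi_a\,(1-M_{11}),\qquad \chi_2=\chi_a\det(\one-M),\label{eqchi}\\
M_{22}+\frac{\|M_{12}\|^2}{1-M_{11}}=\sum_j\frac{w^{(2)}_j}{z-\kappa^{(1)}_j},\label{eqSM}\\
G=\Bigl(G_1,\ G_2,\ \sum_j\sqrt{p^{(1)}_j}\;e_j\Bigr).\label{eqG}
\end{gather}
Here the $e_j$ are independent uniform unit vectors in $\R^\beta$, independent of $w^{(1)}$ and $w^{(2)}$.
\end{lemma}

\begin{proof}
Write $n_i=(u_i^2,\|\xi_i\|^2,u_i\xi_i)$ with $u_i>0$, and let $\xi$ be the $N\times\beta$ matrix with rows $\xi_i$.
With $R=(z-\diag(a))^{-1}$, we have
$$
M_{11}=u^TRu,\qquad M_{12}=u^TR\,\xi,\qquad M_{22}=\tr(\xi^TR\,\xi).
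$$
Take $w^{(1)}_i=u_i^2$. Then $\kappa^{(1)}$ is the spectrum of $C=\diag(a)+uu^T$, and
\begin{equation}\label{eqres}
(z-C)^{-1}=R+\frac{Ruu^TR}{1-M_{11}} .
\end{equation}
Let $f_1,\dots,f_N$ be orthonormal eigenvectors of $C$ with $f_j^Tu\geq 0$, and let $\xi'_j=f_j^T\xi$. The $f_j$
depend only on $u$, so the $\xi'_j$ are independent Gaussians, independent of $u$. We take $w^{(2)}_j=\|\xi'_j\|^2$ and
$e_j=\xi'_j/\|\xi'_j\|$.

Computing $\tr(\xi^T(z-C)^{-1}\xi)$ from \eqref{eqres} gives \eqref{eqSM}, and \eqref{eqchi} follows from \eqref{equpdate}.
Computing $u^T(z-C)^{-1}u$ gives $M_{11}/(1-M_{11})=\chi_a/\chi_1-1$, so that $(f_j^Tu)^2=\tilde w^{(1)}_j$ by \eqref{eqout}.
Since $G_{12}=u^T\xi=\sum_j(f_j^Tu)\,\xi'_j$, we obtain \eqref{eqG}.
\end{proof}

By \eqref{eqchi}, the spectrum $\kappa^{(2)}$ does not change when all the $n_i$ are rotated. The outgoing weights of the second step
are not invariant, but they are components of vectors that rotate with the $n_i$.

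\begin{lemma}\label{lemout}
There is a unique expansion
\begin{equation}\label{eqtilden}
\frac{\adj(\one-M(z))}{\det(\one-M(z))}=\one+\sum_j\frac{\tilde n_j}{z-\kappa^{(2)}_j}.
\end{equation}
The $\tilde n_j$ belong to $\cN$ and are equivariant under rotations. Moreover,
$(\tilde n_j)_{22}=\tilde w^{(2)}_j$ and $\sum_j\tilde n_j=G$.
\end{lemma}

\begin{proof}
The left-hand side is $H/\chi_2$, where $H=\chi_a\adj(\one-M)$ is a polynomial and $\chi_2$ has simple zeros. It is equal to
$\one+G/z+O(z^{-2})$ at infinity. This gives the expansion, its equivariance, and the sum of the $\tilde n_j$. As
$\det H=\chi_a\chi_2$, we have $\det\tilde n_j=0$. Finally, $H_{22}=\chi_1$. Hence $(\tilde n_j)_{22}=\tilde w^{(2)}_j>0$,
which places $\tilde n_j$ in $\cN$.
\end{proof}

The last lemma lifts \eqref{eqgeg} to the cone. It replaces the addition of two vectors with a random relative phase.

\begin{lemma}\label{lemconv}
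For $n,n'\in\cN$, there is a random $m\in\cN$, whose law depends measurably on $(n,n')$, such that for every $\zeta\in\cN$
$$
\E\,\phi(\langle m,\zeta\rangle)=\phi(\langle n,\zeta\rangle)\,\phi(\langle n',\zeta\rangle)
\qquad\text{and}\qquad
\sqrt{\langle m,\zeta\rangle}\leq\sqrt{\langle n,\zeta\rangle}+\sqrt{\langle n',\zeta\rangle}.
$$
If $n=(r,0,0)$ and $n'=(0,r',0)$, then $m_{11}=r$ and $m_{22}=r'$.
\end{lemma}

\begin{proof}
If $n$ and $n'$ lie on the same ray, we take $m$ on that ray and use \eqref{eqgeg}. Suppose next that $n=(r,0,0)$ and $n'=(0,r',0)$.
Let $m=(r,r',\sqrt{rr'}\,e)$, with $e$ a uniform unit vector in $\R^\beta$. Since $\|\zeta_{12}\|^2=\zeta_{11}\zeta_{22}$, we have
$$
\langle m,\zeta\rangle=r\zeta_{11}+r'\zeta_{22}+2\tau\sqrt{r\zeta_{11}\,r'\zeta_{22}},
$$
with $\tau$ as in \eqref{eqgeg}. Both claims follow.

Any two distinct rays can be brought to this position by a linear map $g$ that preserves $\det$ and $\cN$. Its adjoint is
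$\adj\circ g^{-1}\circ\adj$, which also preserves $\cN$. We can therefore transport $m$ by $g^{-1}$. The result is $n+n'$ plus a
uniform vector of prescribed length in the orthogonal complement of $n$ and $n'$ for the form $\det$, so its law is measurable in $(n,n')$.
\end{proof}

\section{Invariance under the Toda flow}\label{sec4}

We return to real $\beta\geq 1$. Fix $k\geq 1$, and let $Z$ be the real symmetric tridiagonal $k\times k$ matrix with
$Z_{ll}=d_l$ and $Z_{l,l+1}=\sqrt{s_l}$, where $s_l\geq 0$. Define
$$
W_Z=\exp\Bigl(\sum_{l=1}^kd_lG_l\Bigr)\prod_{l=1}^{k-1}\prod_{j=1}^N\phi\bigl(s_l\,p^{(l)}_j\bigr).
$$
We assume that the operator norm of $Z$ is less than $1/10$. Let $f$ be a continuous function with
$|f(c)|\leq Ce^{\|c\|_1/10}$. By \eqref{eqphibound} and \eqref{eqCS},
\begin{equation}\label{eqdom}
\bigl|f(\kappa^{(k)})\,W_Z\bigr|\leq C'\exp\Bigl(\frac12\sum_lG_l\Bigr),
\end{equation}
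which is integrable. By \eqref{eqbound}, we may take $f(c)=\B_c(x)$ whenever $\|x\|_\infty<1/10$.

The Toda flow is the system
\begin{equation}\label{eqtoda}
\dot d_l=s_l-s_{l-1},\qquad \dot s_l=s_l\,(d_{l+1}-d_l),\qquad s_0=s_k=0 .
\end{equation}
It preserves the spectrum of $Z$, and $Z$ converges along it to a diagonal matrix \cite{Mo}. The following lemma is proved in
Appendix~\ref{appB} by an integration by parts on the Gelfand--Tsetlin polytope.

\begin{lemma}\label{lemtoda}
For $f$ as above, $\E[f(\kappa^{(k)})\,W_Z]$ is constant along the Toda flow.
\end{lemma}

\begin{theorem}\label{theotoda}
If $a$ is regular, $\|Z\|<1/10$ and $\|x\|_\infty<1/10$, then
\begin{equation}\label{eqtri}
\E\bigl[\B_{\kappa^{(k)}}(x)\,W_Z\bigr]=\B_a(x)\prod_{i=1}^N\det\bigl((1-x_i)I-Z\bigr)^{-\theta}.
\end{equation}
\end{theorem}

\begin{proof}
Both sides are constant along the Toda flow, and continuous in $Z$ by \eqref{eqdom}. We may thus assume that $Z$ is diagonal.
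In that case $W_Z=\prod_le^{d_lG_l}$, and the result follows by applying Proposition~\ref{proprankone} to the steps
$k,k-1,\dots,1$ of the chain.
\end{proof}

\begin{remark}
For $\beta=1,2,4$, identity \eqref{eqtri} is a Gaussian integral. It comes from adding $v_1v_1^*+\dots+v_kv_k^*$ to a matrix,
with the weight $\exp\sum_{l,l'}Z_{ll'}v_l^*v_{l'}$. What we use below is only that the ratio of \eqref{eqtri} to $\B_a(x)$ does not
depend on $a$.
\end{remark}

\section{Positivity}\label{sec5}

By \eqref{eqshift} and the relation $\B_{-a}(x)=\B_a(-x)$, it suffices to prove Theorem~\ref{theomain} when $b$ belongs to
$$
\mathcal C_k=\{b\in\R^N\,|\,b_1\geq\dots\geq b_k\geq 0=b_{k+1}=\dots=b_N\},
$$
with $k=2$ in case (1) and $k=3$ in case (2). We may assume that $k\leq N$. In both cases, the measure $\sigma_{a,b}$ will
be obtained by conditioning the chain, as follows.

\begin{lemma}\label{lemcond}
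Suppose that for each regular $a$ we have, jointly with the chain, a random pair $(\Gamma,m)$ with values in a fixed product of
Euclidean spaces. Let $(\Gamma^0,m^0)$ be another such pair, not depending on $a$. Assume that:
\begin{enumerate}
\item $\|m\|\leq C\|\Gamma\|^2$ and $\|m^0\|\leq C\|\Gamma^0\|^2$;
\item $G_1+\dots+G_k=L(\Gamma)$ for a fixed linear form $L$, and $\|\Gamma\|\leq C L(\Gamma)$;
\item there is a measurable function $\nu=\nu(\Gamma^0,m^0)$ whose law has support $\mathcal C_k$, and such that $|\nu|=L(\Gamma^0)$ and
$\|\Gamma^0\|\leq CL(\Gamma^0)$;
\item for all $x$ and $Y$ near the origin and all polynomials $h$, the two expectations below are finite and satisfy
$$
\E\bigl[\B_{\kappa^{(k)}}(x)\,e^{Y\cdot\Gamma}h(m)\bigr]=\B_a(x)\,\E\bigl[\B_\nu(x)\,e^{Y\cdot\Gamma^0}h(m^0)\bigr].
$$
\end{enumerate}
Then $(a,b)$ is positive for all $a\in\R^N$ and all $b\in\mathcal C_k$.
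\end{lemma}

\begin{proof}
Let $a$ be regular. A finite signed measure with exponential moments is determined by its Laplace transform near the origin. Hence (4)
remains true when $e^{Y\cdot\Gamma}$ is replaced by the indicator function of a bounded Borel set of values of $\Gamma$. On such a set $m$ is
bounded, so $h$ can then be any continuous function by the Weierstrass theorem. It follows that
$$
\E\bigl[\B_{\kappa^{(k)}}(x)\,1_{(\Gamma,m)\in E}\bigr]=\B_a(x)\,\E\bigl[\B_\nu(x)\,1_{(\Gamma^0,m^0)\in E}\bigr]
$$
for every Borel set $E$. Taking $x=0$, we see that the two pairs have the same law. Therefore, for $x$ near the origin,
\begin{equation}\label{eqcondexp}
\E\bigl[\B_{\kappa^{(k)}}(x)\bigm|\Gamma,m\bigr]=\B_a(x)\,\B_b(x)\quad\text{almost surely, where }b=\nu(\Gamma,m).
\end{equation}
Almost surely, the conditional law of $\kappa^{(k)}$ is carried by the compact set
$$
K_{a,b}=\{c\in\R^N\,|\,c_j\geq a_j\text{ for all }j,\ |c|=|a|+|b|\}.
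$$
We apply \eqref{eqcondexp} to a countable dense set of $x$ near the origin, and extend it to all $x$ by analyticity. This gives
\eqref{eqmain} for a dense set of $b\in\mathcal C_k$, with a probability measure on $K_{a,b}$. The set of pairs $(a,b)$ admitting
such a measure is closed, by weak compactness. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theomain}\,(1)]
Let $k=2$. Applying \eqref{eqgeg} repeatedly to the numbers $p^{(1)}_j$, we obtain a random $m\geq 0$ such that
$$
\E\bigl[\phi(sm)\bigm|w^{(1)},w^{(2)}\bigr]=\prod_j\phi\bigl(s\,p^{(1)}_j\bigr)\qquad\text{for all }s\geq 0.
$$
By \eqref{eqCS}, we have $m\leq G_1G_2$. Let $\Gamma=(G_1,G_2)$. Theorem~\ref{theotoda} reads
\begin{equation}\label{eqk2}
\E\bigl[\B_{\kappa^{(2)}}(x)\,e^{d_1G_1+d_2G_2}\phi(sm)\bigr]=\B_a(x)\,\Theta,
\end{equation}
where $\Theta$ depends only on $x,d_1,d_2$ and $s$.

Now let $a\to 0$ through regular vectors, keeping the weights fixed. Then $\kappa^{(1)}\to(G_1,0,\dots,0)$. By \eqref{eqout},
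$\tilde w^{(1)}\to(G_1,0,\dots,0)$ as well. Hence $p^{(1)}\to(m^0,0,\dots,0)$, where $m^0=G_1w^{(2)}_1$. Moreover, by \eqref{equpdate},
$\kappa^{(2)}$ tends to the vector $\nu$ defined by
$$
\chi_\nu(z)=z^{N-2}\bigl((z-G_1)(z-G_2)-m^0\bigr).
$$
By \eqref{eqdom} and dominated convergence,
$$
\Theta=\E\bigl[\B_\nu(x)\,e^{d_1G_1+d_2G_2}\phi(sm^0)\bigr].
$$
Comparing the coefficients of the powers of $s$ in \eqref{eqk2} gives condition (4) of Lemma~\ref{lemcond}, with $\Gamma^0=(G_1,G_2)$.
The triple $(G_1,G_2,m^0)$ has a positive density on $G_1,G_2>0$, $0<m^0<G_1G_2$. The law of $\nu$ thus has support $\mathcal C_2$, and
the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theomain}\,(2)]
Let $k=3$, and let $\beta$ be an integer. We realize the first two steps of the chain as in Lemma~\ref{lemtwo}, and take $w^{(3)}$
independent of the $n_i$. Applying Lemma~\ref{lemconv} repeatedly to the vectors $w^{(3)}_j\tilde n_j$, we obtain a random $m\in\cN$ such that
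\begin{equation}\label{eqm}
\E\bigl[\phi(\langle m,\zeta\rangle)\bigm|n_1,\dots,n_N,w^{(3)}\bigr]=\prod_j\phi\bigl(w^{(3)}_j\langle\tilde n_j,\zeta\rangle\bigr)
\qquad(\zeta\in\cN).
\end{equation}
The inequality in that lemma and the Cauchy--Schwarz inequality give $\langle m,\zeta\rangle\leq G_3\langle G,\zeta\rangle$. In particular,
$\tr m\leq G_3\tr G$. We let $\Gamma=(G,G_3)\in\V\times\R$ and $L(\Gamma)=\tr G+G_3$.

For small $Y\in\V$, $d\in\R$, $\zeta\in\cN$ and $x\in\R^N$, consider
$$
T_a=\E\bigl[\B_{\kappa^{(3)}}(x)\,e^{\langle Y,G\rangle+dG_3}\,\phi(\langle m,\zeta\rangle)\bigr].
$$
We claim that $T_a/\B_a(x)$ does not depend on $a$. We first replace $\phi(\langle m,\zeta\rangle)$ by the product in \eqref{eqm}.
Rotating all the $n_i$ preserves their law, fixes $\kappa^{(3)}$, and rotates $G$ and the $\tilde n_j$. Hence $T_a$ is unchanged when $Y$
and $\zeta$ are rotated simultaneously, and we may assume that $\zeta=(0,s,0)$. By Lemma~\ref{lemout}, the product is then
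$\prod_j\phi(s\,p^{(2)}_j)$. We next average over the unit vectors $e_j$ in \eqref{eqG}, which are independent of all the weights. By
\eqref{eqsphere}, this replaces $e^{\langle Y,G\rangle}$ by
$$
e^{Y_{11}G_1+Y_{22}G_2}\prod_j\phi\bigl(\|Y_{12}\|^2p^{(1)}_j\bigr).
$$
Thus $T_a$ is the left-hand side of \eqref{eqtri} for
$$
(d_1,d_2,d_3)=(Y_{11},Y_{22},d),\qquad (s_1,s_2)=(\|Y_{12}\|^2,s),
$$
and the claim follows from Theorem~\ref{theotoda}.

We identify the ratio by letting $a\to 0$, keeping the $n_i$ and $w^{(3)}$ fixed. Almost surely, $G=g_1\epsilon_1+g_2\epsilon_2$, where $g_1>g_2>0$ and
$(\epsilon_1,\epsilon_2)$ is the image of $\bigl((1,0,0),(0,1,0)\bigr)$ under a rotation. Since $M(z)\to G/z$, we have
$\kappa^{(2)}\to(g_1,g_2,0,\dots,0)$, and \eqref{eqtilden} tends to
$$
\one+\frac{g_1\epsilon_1}{z-g_1}+\frac{g_2\epsilon_2}{z-g_2}.
$$
Therefore $\tilde n_j\to g_j\epsilon_j$ for $j=1,2$. The remaining $\tilde n_j$ lie in $\cN$ and their sum tends to zero, so each of them tends to zero.

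Let $m^0$ be obtained from $w^{(3)}_1g_1\epsilon_1$ and $w^{(3)}_2g_2\epsilon_2$ by Lemma~\ref{lemconv}. Then
$\langle m^0,\epsilon_j\rangle=w^{(3)}_jg_j$ for $j=1,2$. By \eqref{equpdate}, the limit $\nu$ of $\kappa^{(3)}$ satisfies
\begin{align*}
\chi_\nu(z)&=z^{N-3}(z-g_1)(z-g_2)\Bigl(z-G_3-\frac{w^{(3)}_1g_1}{z-g_1}-\frac{w^{(3)}_2g_2}{z-g_2}\Bigr)\\
&=z^{N-3}\Bigl((z-G_3)\det(z\one-G)-\bigl\langle\adj(z\one-G),m^0\bigr\rangle\Bigr).
\end{align*}
This shows that $\nu$ is a function of $(\Gamma^0,m^0)$, where $\Gamma^0=(G,G_3)$. Its law has support $\mathcal C_3$. Indeed, $(g_1,g_2)$ has full support by the
proof of case (1), and the update produces every vector $\nu_1>g_1>\nu_2>g_2>\nu_3>0$ for suitable weights. Dominated convergence, applied to the product form
of $T_a$, now gives
$$
T_a=\B_a(x)\,\E\bigl[\B_\nu(x)\,e^{\langle Y,G\rangle+dG_3}\,\phi(\langle m^0,\zeta\rangle)\bigr].
$$

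Scaling $\zeta$ and comparing coefficients, we get condition (4) of Lemma~\ref{lemcond} for $h(m)=\langle m,\zeta\rangle^j$, with $\zeta\in\cN$ and $j\geq 0$.
These powers span the polynomials that are harmonic for the quadratic form $\det$, and every polynomial is congruent to a harmonic one modulo $\det$.
As $m$ and $m^0$ lie in $\cN$, condition (4) holds for all $h$. Lemma~\ref{lemcond} completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{theotoda} holds in every rank, and it is the conditioning that limits the argument. For $k=3$, a rotation in the first two
indices brings any matrix to tridiagonal form. For $k\geq 4$ this is no longer true, and the quantities that we control do not determine the spectrum
of the matrix being added.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{proprankone}}\label{appA}

By \eqref{eqshift} and the symmetry $\B_a(x)=\B_x(a)$, we may assume that $d=0$. Both sides are then holomorphic for $\|x\|_\infty<1$, by \eqref{eqbound}.
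Symmetric polynomials in $c$ are polynomials in the weights. In view of \eqref{eqseries}, the Taylor coefficients of both sides are thus rational
functions of $\theta$. It therefore suffices to treat integer $\beta$. We proceed by induction on $N$, the case $N=1$ being immediate.

With $M$ and $G$ as in Section~\ref{sec3}, let $c=\kappa^{(1)}$, and define $\kappa,\kappa'\in\R^{N-1}$ by
$$
\chi_aM_{22}=G_{22}\,\chi_\kappa,\qquad
\chi_a\bigl((1-M_{11})M_{22}+\|M_{12}\|^2\bigr)=G_{22}\,\chi_{\kappa'}.
$$
Then $\kappa$ is a corner of $a$. By \eqref{eqSM}, $\kappa'$ is a corner of $c$, with weights independent of $c$.

We now exchange the indices $1$ and $2$, and write $n_i=(\|\xi_i\|^2,u_i^2,u_i\xi_i)$. The compression of $\diag(a)$ to $u^\perp$ has spectrum $\kappa$.
Its resolvent, extended by zero, is $R-Ruu^TR/(u^TRu)$. Let $\xi'_1,\dots,\xi'_{N-1}$ be the components of $\xi$ along its orthonormal eigenvectors, and let
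$\xi'_N$ be the component along $u/\|u\|$. These are independent Gaussians, independent of $u$, and
$$
\chi_{\kappa'}=\chi_\kappa\Bigl(1-M_{11}+\frac{\|M_{12}\|^2}{M_{22}}\Bigr)
=\chi_\kappa\Bigl(1-\sum_{j<N}\frac{\|\xi'_j\|^2}{z-\kappa_j}\Bigr).
$$
Hence $\kappa'$ is an update of $\kappa$ with independent Gamma weights. Since $|c|=|a|+\sum_{j\leq N}\|\xi'_j\|^2$, we also have
$$
|c|-|\kappa'|=|a|-|\kappa|+\|\xi'_N\|^2 .
$$
Let $x'=(x_1,\dots,x_{N-1})$. Using \eqref{eqrec} twice and the induction hypothesis once, we get
\begin{align*}
\E\,\B_c(x)&=\E\bigl[e^{x_N(|c|-|\kappa'|)}\B_{\kappa'}(x')\bigr]\\
&=\E\bigl[e^{x_N(|a|-|\kappa|)}\B_\kappa(x')\bigr]\prod_{i=1}^N(1-x_i)^{-\theta}
=\B_a(x)\prod_{i=1}^N(1-x_i)^{-\theta}.
\end{align*}
\qed

\section{Proof of Lemma~\ref{lemtoda}}\label{appB}

We keep $f$ fixed and regard $\theta$ as a variable. Written as an integral over the weights, $\E[f(\kappa^{(k)})W_Z]$ is holomorphic for
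$\operatorname{Re}\theta>0$, by \eqref{eqdom}. We may thus assume that $\theta$ is real and larger than $1$.

The Jacobians \eqref{eqjac} telescope. The density of $(\kappa^{(1)},\dots,\kappa^{(k)})$ is therefore the product of a function of $\kappa^{(k)}$ and of
$$
\rho=\prod_{l=1}^k\prod_{j=1}^N\bigl(w^{(l)}_j\bigr)^{\theta-1}.
$$
Fix a generic value of $\kappa^{(k)}$, and let $\Pi$ be the open polytope of the interlacing sequences $(\kappa^{(1)},\dots,\kappa^{(k-1)})$ between $a$ and $\kappa^{(k)}$.
It suffices to show that $\int_\Pi\rho\,W_Z$ is constant along the flow.

We abbreviate a pair $(l,j)$, with $1\leq l<k$ and $1\leq j\leq N$, by a single letter $v$. We write $\kappa_v$ and $p_v$ accordingly, and let $\partial_v=\partial/\partial\kappa_v$.
Let
$$
U(u)=\frac{u\,\phi'(u)}{\phi(u)},\qquad U_v=U(s_lp_v).
$$
The differential equation of $\phi$ becomes
\begin{equation}\label{eqric}
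uU'+U^2+(\theta-1)U=u .
\end{equation}
Along the flow \eqref{eqtoda}, we have
\begin{equation}\label{eqdot}
\frac{\dot W_Z}{W_Z}=\sum_{l=1}^{k-1}s_l\,(G_l-G_{l+1})+\sum_{v=(l,j)}(d_{l+1}-d_l)\,U_v .
\end{equation}

We will need three consequences of \eqref{eqjac} and \eqref{eqGp}. First, $\kappa^{(l)}$ enters $\rho$ through the $(\theta-1)$-th power of
$$
\Delta(\kappa^{(l)})^{-2}\prod_{i,j}\bigl|\kappa^{(l)}_j-\kappa^{(l-1)}_i\bigr|\,\bigl|\kappa^{(l)}_j-\kappa^{(l+1)}_i\bigr|,
$$
so that
\begin{equation}\label{eqA}
\partial_v\log\rho=(\theta-1)\,\partial_v\log p_v .
\end{equation}
Second, let $v\neq v'$. Then $\partial_v\log p_{v'}$ is equal to $-2/(\kappa_v-\kappa_{v'})$ if $v$ and $v'$ are on the same level, to $1/(\kappa_v-\kappa_{v'})$ if they are on
adjacent levels, and to zero otherwise. In all cases,
\begin{equation}\label{eqB}
\partial_v\log p_{v'}=-\partial_{v'}\log p_v .
\end{equation}
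Third, $-\partial_vp_v$ is the residue at $z=\kappa_v$ of
$$
\frac{\chi_{l-1}(z)\,\chi_{l+1}(z)}{\chi_l(z)^2}=1+\frac{G_l-G_{l+1}}{z}+O(z^{-2}).
$$
Summing the residues gives
\begin{equation}\label{eqC}
\sum_{j}\partial_{(l,j)}\,p_{(l,j)}=G_{l+1}-G_l .
\end{equation}

We now compute a divergence. By \eqref{eqA}, and since $\partial_v\sum_{l'}d_{l'}G_{l'}=d_l-d_{l+1}$ for $v=(l,j)$,
\begin{align*}
\frac{1}{\rho W_Z}\sum_v\partial_v\bigl(\rho W_ZU_v\bigr)
={}&\sum_{v=(l,j)}(d_l-d_{l+1})\,U_v+\sum_{v\neq v'}U_vU_{v'}\,\partial_v\log p_{v'}\\
&+\sum_{v=(l,j)}\bigl(s_lp_v\,U'(s_lp_v)+U_v^2+(\theta-1)U_v\bigr)\,\partial_v\log p_v .
\end{align*}
The second sum vanishes by \eqref{eqB}. By \eqref{eqric} and \eqref{eqC}, the third is equal to $\sum_ls_l(G_{l+1}-G_l)$. Comparing with \eqref{eqdot}, we obtain
\begin{equation}\label{eqdiv}
\rho\,\dot W_Z=-\sum_v\partial_v\bigl(\rho W_ZU_v\bigr).
\end{equation}

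It remains to check that there is no boundary term. All the weights, including the outgoing ones, are bounded on $\Pi$ by $|\kappa^{(k)}|-|a|$. The vector field
$(\rho W_ZU_v)_v$ is thus bounded, and so is its divergence, by \eqref{eqdot} and \eqref{eqdiv}. Outside a subset of codimension two of the boundary of $\Pi$, the entries of each
$\kappa^{(l)}$ remain distinct, while two entries on adjacent levels coincide. At such a point the weights are continuous and one of them vanishes, so that $\rho$ tends to zero.
We apply the divergence theorem to homothetic copies of $\Pi$ that increase to $\Pi$. Their flux tends to zero by dominated convergence. Hence
$\int_\Pi\rho\,\dot W_Z=0$, which proves the lemma.
\qed

\end{document}
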